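\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\begin{document}
\title{A short proof of clustered 3-choosability of $(\text{path}+2K_1)$-free graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $P''_t$ consist of a $t$-vertex path and two non-adjacent vertices joined to all of it.
Dvo\v{r}\'ak proved that $P''_t$-free graphs on a fixed surface can be colored from lists of size three
with monochromatic components of bounded size, even if a bounded number of vertices is precolored.
We give a short proof that relies only on Euler's formula and a separator theorem.
It uses two reducible configurations, both colored greedily, and needs neither discharging rules nor induction on the genus.
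The resulting bound is polynomial in $t$, the genus, and the number of precolored vertices.
\end{abstract}

Hadwiger asked whether $k$ colors suffice to properly color every graph without a $K_{k+1}$ minor.
This question has prompted much work on colorings that need not be proper, but whose monochromatic components are small.
Given an arbitrary coloring of the vertices of a graph, we call the vertex sets of its monochromatic components \emph{clusters},
and the largest size of a cluster the \emph{clustering}.  Dujmovi\'c et al.~\cite{clushad} showed that $k$ colors do suffice
if clustering bounded by a function of $k$ is allowed.

For graphs on a fixed surface, four colors are necessary and sufficient for bounded clustering, and this remains true
for coloring from lists~\cite{islands}.  Esperet and Joret~\cite{espjor} saved one color when the maximum degree is bounded.
Dvo\v{r}\'ak and Norin~\cite{weak} proved the list version of their result, and Crouch and Liu~\cite{crouchliu} extended it to all
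proper minor-closed classes.  Liu and Wood~\cite{liuwood} asked whether, for planar graphs, the degree bound can be replaced by
excluding $K_{2,t}$ as a subgraph.

Dvo\v{r}\'ak~\cite{dvorak} showed that it can, and that even less is needed.  Let $P''_t$ be the graph obtained from a path on $t$ vertices
by adding two vertices, each adjacent exactly to the vertices of the path.  A graph is \emph{$P''_t$-free} if none of its subgraphs, induced or not,
is isomorphic to $P''_t$.  A \emph{$3$-list-assignment} $L$ gives each vertex a set of three colors, and an \emph{$L$-coloring}
picks a color from this set at each vertex.

\begin{theorem}[Dvo\v{r}\'ak~\cite{dvorak}]\label{thm-main}
For every surface $\Sigma$ and all integers $t\ge 1$ and $p\ge 0$, there is an integer $\gamma$ with the following property.
If $G$ is a $P''_t$-free graph drawn on $\Sigma$ and $L$ is a $3$-list-assignment for $G$, then any $L$-coloring of
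at most $p$ vertices extends to an $L$-coloring of $G$ with clustering at most $\gamma$.
\end{theorem}

In the terminology of~\cite{dvorak}, these graphs have clustered precoloring-choosability at most three.
A known construction~\cite{islands,dvorak} shows that $P''_t$ has to be excluded.

\begin{observation}\label{obs-necessary}
For $\gamma\ge 1$ and $t=18\gamma(\gamma+1)$, there is a $3$-list-assignment $L$ for $P''_t$ such that every $L$-coloring has clustering greater than $\gamma$.
\end{observation}
\begin{proof}
Give the two added vertices the lists $\{1,2,3\}$ and $\{4,5,6\}$.  For each pair $i,j$ of colors that they can receive, reserve $2\gamma$ blocks
of $\gamma+1$ consecutive vertices of the path, all with the list $\{i,j,7\}$.  If they receive $i$ and $j$ and their clusters have size at most $\gamma$,
then one of these blocks is colored entirely by~$7$.
\end{proof}

Thus a subgraph-closed class of graphs on a fixed surface can be colored from lists of size three with bounded clustering
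exactly when it omits some $P''_t$.  The purpose of this note is to give a simpler proof of Theorem~\ref{thm-main}.
The proof also shows that
$$\gamma=O\bigl(t^3(p+g+1)^{5/2}\bigr)$$
suffices, where $g$ is the Euler genus of $\Sigma$; the bound obtained in~\cite{dvorak} is exponential in $p$.

We keep the general plan of~\cite{weak,dvorak}, which is to delete islands (introduced by Esperet and Ochem~\cite{espoch})
and small sets called sparsifiers, and to fill in triangles afterwards.  The simplification comes from three changes.
\begin{itemize}
\item We measure a vertex by its \emph{load}, a degree in which certain neighbors count twice.  The five sparsifiers of~\cite{dvorak} and their
case analysis are replaced by one greedy rule, and the discharging argument by a bound on the sum of the loads.
\item We delete sparsifiers one at a time and control the clusters by vertex weights.  Vertices of large degree then need no special treatment.
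\item The only triangles that interfere with this process bound a disk free of precolored vertices, and one induction removes them.
The separate arguments of~\cite{dvorak} for non-contractible triangles and for triangles surrounding precolored vertices are not needed.
\end{itemize}

Section~\ref{sec-islands} contains the island argument and Section~\ref{sec-sparsifiers} the sparsifiers.
In Section~\ref{sec-count} we show that every large graph contains a small island or a sparsifier, which proves the theorem in the absence of
the interfering triangles.  Section~\ref{sec-general} removes this restriction.

\section{Islands}\label{sec-islands}

From now on, we fix $t\ge 1$ and a surface $\Sigma$ of Euler genus $g$.  All graphs are finite, simple, and drawn on $\Sigma$.
Subgraphs inherit the drawing, and faces need not be disks.  A \emph{triangular disk} is the interior of a closed disk in $\Sigma$
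whose boundary is a triangle of the graph.  A face is \emph{triangular} if it is a triangular disk.

Suppose that a graph has $n$ vertices and $m$ edges, and that the boundary walks of its non-triangular faces have total length $\lambda$.  Then
\begin{equation}\label{eq-euler}
m+\lambda/4\le 3(n+g).
\end{equation}
This is trivial for $n\le 2$.  For $n\ge 3$, each non-triangular face that is an open disk has length at least four, so at most
$(2m-\lambda)/3+\lambda/4$ faces are open disks.  By Euler's formula at least $m-n+2-g$ faces are, and (\ref{eq-euler}) follows.

We note three consequences.  Every non-empty graph has a vertex of degree at most $6g+6$.  A bipartite graph has $\lambda=2m$, and so $m\le 2(n+g)$.
Finally, no graph on $\Sigma$ has a $K_h$ minor for $h=8+\lceil\sqrt{6g}\rceil$.  Apart from Euler's formula, the only result we use without proof is the following.

\begin{theorem}[Alon, Seymour and Thomas~\cite{ast}]\label{thm-sep}
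Every $n$-vertex graph with no $K_h$ minor has a set of at most $h^{3/2}\sqrt{n}$ vertices whose deletion leaves only components with at most $2n/3$ vertices.
\end{theorem}

Put
$$\varepsilon=\frac{1}{1400t}\qquad\text{and}\qquad \sigma=\bigl\lceil 36h^3/\varepsilon^2\bigr\rceil\ge t.$$
An \emph{island} is a non-empty set of vertices, each having at most two neighbors outside the set.  It is \emph{small} if it has at most $\sigma$ vertices.

Consider a graph $H$ with a set $X\subseteq V(H)$, which we think of as precolored.  A vertex is \emph{exposed} if it lies in $X$ or is incident
with a non-triangular face of $H$, and \emph{interior} otherwise.  These are the big and small vertices of~\cite{dvorak} with the condition on degrees dropped.
The next lemma adapts the island argument of Dvo\v{r}\'ak and Norin~\cite{islands}; its first step goes back to Lipton and Tarjan~\cite{liptar}.

\begin{lemma}\label{lemma-islands}
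Let $H$ be an $n$-vertex graph, let $X\subseteq V(H)$, and let $B$ be the set of exposed vertices.  If no small island is disjoint from $X$, then
$$|B|+g\le 13(\varepsilon n+|X|+g).$$
\end{lemma}
\begin{proof}
As long as some component has $k>\sigma$ vertices, delete from it a set given by Theorem~\ref{thm-sep}, and charge $h^{3/2}/\sqrt{k}$ to each of its $k$ vertices.
The successive components in which a given vertex is charged shrink by a factor of at least $3/2$, so its total charge is at most
$h^{3/2}\sigma^{-1/2}\sum_{i\ge 0}(2/3)^{i/2}<6h^{3/2}\sigma^{-1/2}\le\varepsilon$.  Hence the set $Y$ of deleted vertices has size at most $\varepsilon n$,
and each component of $H-Y$ has at most $\sigma$ vertices.

Every non-empty set $W\subseteq V(H)\setminus(X\cup Y)$ contains a vertex with at least three neighbors outside $W$, as otherwise any component of $H[W]$
would form a small island.  Starting with $W=V(H)\setminus(X\cup Y)$ and removing such vertices from $W$ one by one, we count at least $3(n-\varepsilon n-|X|)$ distinct edges.
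By (\ref{eq-euler}), $\lambda\le 12(\varepsilon n+|X|+g)$.  A vertex of $B\setminus X$ is not isolated, since it does not form an island, and so it is incident with
an edge on the boundary of a non-triangular face.  Therefore $|B|\le |X|+\lambda$, and the claim follows.
\end{proof}

\section{Sparsifiers}\label{sec-sparsifiers}

Let $H$ and $X$ be as above.  The \emph{load} $\ell(v)$ of an interior vertex $v$ is the number of its interior neighbors plus twice the number of its exposed neighbors.
A \emph{sparsifier} is a set $S$ of interior vertices of one of two kinds.
\begin{description}
\item[(ONE)] $S$ consists of a single vertex of load at most five.
\item[(HUB)] $S$ consists of a vertex $z$ and all its interior neighbors, every vertex of $S$ has load six, and $H[S\setminus\{z\}]$ is non-empty and connected.
\end{description}
In both cases $|S|\le 7$.  As in~\cite{weak,dvorak}, a sparsifier can be colored without joining two existing clusters.
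We order the vertices as in Lov\'asz's proof of Brooks' theorem~\cite{lovasz}.

\begin{lemma}\label{lemma-extend}
Let $S$ be a sparsifier and let $L$ be a $3$-list-assignment for $H$.  Every $L$-coloring of $H-S$ extends to an $L$-coloring of $H$ in which
\begin{itemize}
\item[(i)] no vertex of $S$ has the same color as one of its exposed neighbors, and
\item[(ii)] each cluster contains at most one cluster of $H-S$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $v\in S$ is not yet colored, and let $U$ be a set of colored neighbors of $v$ that includes all the exposed ones.
If $U$ contributes at most five to $\ell(v)$, then for one of the three colors in $L(v)$, the vertices of $U$ with this color contribute at most one.
This color appears on no exposed neighbor of $v$ and on at most one vertex of $U$; we call it \emph{safe for $U$}.
In the case (ONE), it suffices to use a color that is safe for the whole neighborhood.

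In the case (HUB), the vertex $z$ has at most two exposed neighbors, and we first give it a color used on neither of them.
Its other neighbors are uncolored, so $\{z\}$ is now a cluster.  By connectivity, we can order $S\setminus\{z\}$ as $v_1,\ldots,v_k$ so that each $v_i$ with $i<k$
is adjacent to a later vertex.  For $i=1,\ldots,k-1$ in turn, give $v_i$ a color that is safe for the set of all its colored neighbors; this is possible since $v_i$
has an uncolored neighbor.  None of these steps joins two clusters.  In particular, the cluster of $z$ is still contained in $S$.

Finally, give $v_k$ a color that is safe for the set of its neighbors other than $z$.  If this joins two clusters, then it joins exactly two, and one of them is
the cluster of $z$, which contains no vertex of $H-S$.  Hence (i) and (ii) hold.
\end{proof}

\section{Counting}\label{sec-count}

By Lemma~\ref{lemma-islands}, a graph without small islands has few exposed vertices.  If it has no sparsifier either, then almost all loads are exactly six,
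and this forces a copy of $P''_t$.

\begin{lemma}\label{lemma-find}
Let $H$ be a $P''_t$-free graph with $n$ vertices and let $X\subseteq V(H)$.  If $n>1400t(|X|+g)$, then $H$ has a sparsifier or a small island disjoint from $X$.
\end{lemma}
\begin{proof}
Suppose that it has neither.  Let $B$ be the set of exposed vertices and put $\beta=|B|+g$.  Since (ONE) does not occur, every interior vertex has load at least six;
call it \emph{heavy} if its load is at least seven.  Each edge contributes at most two to the sum of the loads, so (\ref{eq-euler}) gives
$$\sum_{v\text{ heavy}}(\ell(v)-6)=\sum_{v\notin B}(\ell(v)-6)\le 2|E(H)|-6(n-|B|)\le 6\beta.$$
Let $A$ be the set of interior vertices that are heavy or have a heavy neighbor.  A heavy vertex $v$ satisfies $\deg v+1\le \ell(v)+1\le 8(\ell(v)-6)$, and thus $|A|\le 48\beta$.

Consider a vertex $z\notin A\cup B$.  It has load six, and so do its interior neighbors.  Its degree is at least three and all incident faces are triangular,
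so its neighbors form a cycle in their order around $z$.  Since (HUB) does not occur, either $z$ has no interior neighbor, or its interior neighbors do not form
an interval of this cycle.  As $\ell(z)=6$, this leaves two possibilities:
\begin{itemize}
\item[(a)] $z$ has exactly three neighbors, all exposed; or
\item[(b)] $z$ has exactly four neighbors, alternately exposed and interior.
\end{itemize}
Let $T$ and $Z$ be the sets of vertices outside $A\cup B$ satisfying (a) and (b), respectively.  The bipartite graph formed by the edges between $T$ and $B$
shows that $3|T|\le 2(|T|+|B|+g)$, that is, $|T|\le 2\beta$.

Let $z\in Z$ have exposed neighbors $x$ and $y$, and let $u$ be either of its interior neighbors.  Then $u$ has load six and is adjacent to $x$, $y$ and $z$.
Hence $u$ has exactly one further neighbor, and this neighbor is interior.  It follows that each component $Q$ of $H[Z]$ is a path or a cycle whose vertices all have the
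same two exposed neighbors.  Since $H$ is $P''_t$-free, $|V(Q)|\le t-1<\sigma$.  Thus $V(Q)$ is not an island, and some $z\in V(Q)$ has an interior neighbor $u\notin V(Q)$.
This vertex lies in neither $Z$ nor $T$, so $u\in A$.  As $u$ is not heavy, its interior neighbor other than $z$ is heavy.  Therefore $z$ is the only neighbor of $u$ in $Z$,
and different components $Q$ yield different vertices $u$.  We conclude that $|Z|\le (t-1)|A|$.

Adding up and using Lemma~\ref{lemma-islands}, we get
$$n=|B|+|T|+|A|+|Z|\le (3+48t)\beta\le 700t(\varepsilon n+|X|+g)=\frac n2+700t(|X|+g),$$
contrary to the assumption on $n$.
\end{proof}

Let $G$ be a graph and let $X\subseteq V(G)$.  A \emph{pocket} of $G$ is a triangular disk that contains a vertex of $G$ but no vertex of $X$,
and whose boundary triangle has a vertex outside $X$.  An $L$-coloring of $X$ \emph{blocks} a vertex $v\notin X$ if every color of $L(v)$ appears on a neighbor of $v$ in $X$.
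A coloring of $G$ \emph{isolates} $X$ if no monochromatic edge has exactly one end in $X$.  Fix an integer $p\ge 3$ and put
$$\gamma_0=8\max\bigl(\sigma,\,1400t(p+g)\bigr).$$

\begin{corollary}\label{cor-nopocket}
Let $G$ be a $P''_t$-free graph with a $3$-list-assignment $L$, and let $\psi$ be an $L$-coloring of a set $X$ of at most $p$ vertices.  If $G$ has no pocket, then $\psi$ extends to
an $L$-coloring of $G$ that has clustering at most $\gamma_0$, and that isolates $X$ provided that $\psi$ blocks no vertex.
\end{corollary}
\begin{proof}
Let $H$ be an induced subgraph of $G$ containing $X$.  The \emph{weight} of a vertex in $H$ is $1$ if all its neighbors in $G$ belong to $H$, and $8$ otherwise.
Enlarging $H$ never increases a weight.  Moreover, every interior vertex $v$ of $H$ has weight $1$.  Indeed, a neighbor of $v$ missing from $H$ would lie in a face of $H$ incident with $v$.
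This face is triangular, contains no vertex of $X$, and has $v\notin X$ on its boundary, so it would be a pocket of $G$.

We show by induction on $|V(H)|$ that $\psi$ extends to an $L$-coloring of $H$ in which every cluster has total weight at most $\gamma_0$, and which isolates $X$ if $\psi$ blocks no vertex.
The case $H=G$ is the corollary.  If $|V(H)|\le 1400t(p+g)$, then color each vertex outside $X$ arbitrarily from its list, avoiding the colors of its neighbors in $X$ whenever possible.
Otherwise, Lemma~\ref{lemma-find} applies.

If $H$ has a small island $I$ disjoint from $X$, then color $H-I$ by induction and give each vertex of $I$ a color not used on its neighbors outside $I$.
The old clusters gain neither vertices nor weight, and each new one has weight at most $8\sigma$.

If $H$ has a sparsifier $S$, then color $H-S$ by induction and extend the coloring by Lemma~\ref{lemma-extend}.  The vertices of $S$ have total weight at most $7$,
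so we only need to consider a cluster $C$ that meets both $S$ and $H-S$.  By (ii), $C\setminus S$ is a single cluster of $H-S$.  Some $u\in C\setminus S$ has a neighbor in $C\cap S$,
and by (i), $u$ is interior in $H$.  Hence $u$ has weight $8$ in $H-S$ and weight $1$ in $H$, which makes up for the weight of $C\cap S$.  Thus $C$ has weight at most $\gamma_0$.

Neither extension creates a monochromatic edge with an end in $X$; for the second one, this follows from (i), since the vertices of $X$ are exposed.
\end{proof}

\section{The general case}\label{sec-general}

It remains to deal with pockets.  We color the graph outside the pockets first.  In each pocket we then color one short path, after which no vertex is blocked and induction applies.
The use of this path and the choice of its first vertex are taken from the treatment of planar $3$-trees in~\cite{dvorak}.  Put
$$\gamma=t(6g+6+p)\gamma_0.$$

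\begin{lemma}\label{lemma-general}
Let $G$ be a $P''_t$-free graph with a $3$-list-assignment $L$, and let $\psi$ be an $L$-coloring of a set $X\subseteq V(G)$, where $3\le|X|\le p$.  Then $\psi$ extends to
an $L$-coloring of $G$ that has clustering at most $\gamma$, and that isolates $X$ provided that $\psi$ blocks no vertex.
\end{lemma}
\begin{proof}
We use induction on $|V(G)|$.  Choose a smallest induced subgraph $G_0$ containing $X$ such that every face of $G_0$ that contains a vertex of $G$ is a pocket of $G$;
the graph $G$ itself is a candidate.  Then $G_0$ has no pocket.  Indeed, since $G_0$ is simple, deleting its vertices inside a pocket would turn this pocket into a face.
All other faces of the resulting graph would be faces of $G_0$, so it would be a smaller candidate.  Let $\varphi$ be the coloring of $G_0$ given by Corollary~\ref{cor-nopocket}.

Let $\mathcal F$ be the set of faces of $G_0$ that are pockets of $G$.  Order $V(G_0)\setminus X$ so that each vertex has at most $6g+6$ earlier neighbors.
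The \emph{root} of a face in $\mathcal F$ is the last vertex of its boundary that is not in $X$.  Such a face is incident with two edges leading from its root to $X$ or to earlier vertices,
and each edge is incident with at most two faces.  Hence every vertex is the root of at most $6g+6+p$ faces.

Consider a face $\Lambda\in\mathcal F$ with boundary $xyr$ and root $r$.  Put $v_0=r$ and $\Lambda_0=\Lambda$.  As long as $\Lambda_i$ contains a vertex that is adjacent to $x$, $y$ and $v_i$
and has the list $\{\varphi(x),\varphi(y),\varphi(r)\}$, call this vertex $v_{i+1}$, give it the color $\varphi(r)$, and let $\Lambda_{i+1}\subset\Lambda_i$ be the triangular disk bounded by $xyv_{i+1}$.
The process ends with a path $v_0\ldots v_k$ whose vertices are all adjacent to $x$ and $y$, and so $k<t$.  If $k\ge 1$, then $\varphi(x)$, $\varphi(y)$ and $\varphi(r)$ are distinct, since they form a list.
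Thus the vertices $v_1,\ldots,v_k$ join the cluster of $r$ and no other.

The path and its edges to $x$ and $y$ divide $\Lambda$ into triangular disks bounded by $xyv_k$ and by $xv_iv_{i+1}$ and $yv_iv_{i+1}$ for $0\le i<k$.
Let $K$ be one of these triangles and let $G'$ be the subgraph of $G$ drawn in the closure of the corresponding disk.  The coloring of $V(K)$ blocks no vertex of $G'$:
for $K=xyv_k$ this is why the process stopped, and the other triangles carry only two colors.  Since $|X|\ge 3$ and $r\notin X$, some vertex of $X$ lies outside the closure of $\Lambda$,
so $G'$ has fewer vertices than $G$.  By induction, applied on the same surface with $V(K)$ in the role of $X$, the coloring of $K$ extends to an $L$-coloring of $G'$ with clustering
at most $\gamma$ that isolates $V(K)$.

Doing this for all $\Lambda$ and $K$, we obtain an $L$-coloring of $G$.  A cluster that meets one of the open disks colored by induction is contained in it, and has size at most $\gamma$.
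Any other cluster consists of a cluster of $G_0$ and the paths starting at roots in this cluster, and so has size at most
$$\gamma_0\bigl(1+(t-1)(6g+6+p)\bigr)\le\gamma.$$
Finally, if $\psi$ blocks no vertex, then $\varphi$ isolates $X$ in $G_0$.  No root lies in $X$, so the clusters meeting $X$ do not grow, and $X$ is isolated in $G$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We may assume that $p\ge 3$ and that $G$ has at least three vertices.  If fewer than three vertices are precolored, then precolor further ones arbitrarily from their lists until there are three.
Now apply Lemma~\ref{lemma-general}.  Since $\sigma=O\bigl(t^2(g+1)^{3/2}\bigr)$, the clustering is at most $\gamma=O\bigl(t^3(p+g+1)^{5/2}\bigr)$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{ast}
Noga Alon, Paul Seymour, and Robin Thomas.
\newblock A separator theorem for nonplanar graphs.
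\newblock {\em J. Amer. Math. Soc.}, 3:801--808, 1990.

\bibitem{crouchliu}
Joshua Crouch and Chun-Hung Liu.
\newblock Weak diameter choosability of graphs with an excluded minor.
\newblock {\em arXiv}, 2310.17795, 2023.

\bibitem{clushad}
Vida Dujmovi\'c, Louis Esperet, Pat Morin, and David~R. Wood.
\newblock Proof of the clustered {H}adwiger conjecture.
\newblock {\em arXiv}, 2306.06224, 2023.

\bibitem{dvorak}
Zden\v{e}k Dvo\v{r}\'ak.
\newblock Clustered coloring of $(\text{path}+2K_1)$-free graphs on surfaces.
\newblock {\em arXiv}, 2306.09834, 2023.

\bibitem{islands}
Zden\v{e}k Dvo\v{r}\'ak and Sergey Norin.
\newblock Islands in minor-closed classes. {I}. {B}ounded treewidth and separators.
\newblock {\em arXiv}, 1710.02727, 2017.

\bibitem{weak}
Zden\v{e}k Dvo\v{r}\'ak and Sergey Norin.
\newblock Weak diameter coloring of graphs on surfaces.
\newblock {\em arXiv}, 2111.07147, 2021.

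\bibitem{espjor}
Louis Esperet and Gwena\"el Joret.
\newblock Colouring planar graphs with three colours and no large monochromatic components.
\newblock {\em Combin. Probab. Comput.}, 23:551--570, 2014.

\bibitem{espoch}
Louis Esperet and Pascal Ochem.
\newblock Islands in graphs on surfaces.
\newblock {\em SIAM J. Discrete Math.}, 30:206--219, 2016.

\bibitem{liptar}
Richard~J. Lipton and Robert~E. Tarjan.
\newblock Applications of a planar separator theorem.
\newblock {\em SIAM J. Comput.}, 9:615--627, 1980.

\bibitem{liuwood}
Chun-Hung Liu and David~R. Wood.
\newblock Clustered graph coloring and layered treewidth.
\newblock {\em arXiv}, 1905.08969, 2019.

\bibitem{lovasz}
L\'aszl\'o Lov\'asz.
\newblock Three short proofs in graph theory.
\newblock {\em J. Combin. Theory, Ser.~B}, 19:269--271, 1975.

\end{thebibliography}

\end{document}
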